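\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\sw}{\operatorname{Sw}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\AS}{\mathrm{AS}}

\begin{document}

\title{Generalized Hasse-Herbrand functions for arbitrary extensions of complete discrete valuation fields}
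\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an extension $L/K$ of complete discrete valuation fields of residue characteristic $p>0$. We assume nothing else about the characteristic or about either residue field.

We give a closed formula for the generalized Hasse-Herbrand function $\psi^{\AS}_{L/K}$. It shows that this function is continuous, increasing, convex and piecewise linear with integer coefficients, and we determine exactly which functions occur. We prove that $\psi^{\ab}_{L/K}=\psi^{\AS}_{L/K}$ if $K$ has characteristic $p$ or has perfect residue field. For every other $K$ we construct an $L$ such that $\psi^{\ab}_{L/K}$ is not convex.
\end{abstract}

\section{Introduction}

For a finite Galois extension $L/K$ of complete discrete valuation fields with perfect residue fields, the classical Hasse-Herbrand function (\cite[Chapter IV]{serre}) compares the upper ramification filtrations of the two absolute Galois groups:
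\[
G_L^{\psi_{L/K}(t)}=G_K^t\cap G_L .
\]

In \cite{leal1}, Leal introduced two generalizations, for possibly transcendental extensions $L/K$ such that the residue field $k$ of $K$ is perfect. The function $\psi^{\ab}_{L/K}$ is defined by Kato's Swan conductor of characters, and $\psi^{\AS}_{L/K}$ by the filtration of Abbes and Saito. She computed $\psi^{\ab}_{L/K}(t)$ for large $t$. In \cite{leal2} she proved that, if $K$ has characteristic $p$ and $k$ is perfect, then $\psi^{\ab}_{L/K}$ is continuous, piecewise linear, increasing and convex, has integer slopes, and preserves $\Z_{\geq0}$ and $\Q_{\geq0}$. Kato, Leal and Saito \cite[\S3.6]{kls} extended her reduction to perfect residue fields to characteristic $0$ and obtained further cases of her formula for large conductors. For imperfect $k$, Hu \cite{hu} bounded the shift of the filtrations under finite purely inseparable extensions.

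Both definitions make sense for every extension $L/K$. In this paper we compute $\psi^{\AS}_{L/K}$ without any hypothesis, and we determine the fields $K$ for which the theorems of \cite{leal2} on $\psi^{\ab}_{L/K}$ hold. Write $e=e(L/K)$, and let $p^n$ be the largest power of $p$ dividing $e$. In Definition \ref{def:delta} we define indices $\delta_0,\dots,\delta_n\in\Z_{\geq0}\cup\{\infty\}$ by means of Taylor expansions.

\begin{theorem}[Theorem \ref{thm:main}]
For every extension $L/K$ of complete discrete valuation fields of residue characteristic $p$ and every $t\geq0$,
\[
\psi^{\AS}_{L/K}(t)=\max_{0\leq j\leq n}\frac{et-\delta_j}{p^j}.
\]
This function is continuous, strictly increasing and convex. It has at most $n+1$ linear pieces, each of the form $at-b$ with $a,b\in\Z$ and $a\mid e$.
\end{theorem}

\begin{theorem}[Theorems \ref{thm:equal} and \ref{thm:counter}]
If $K$ has characteristic $p$, or if $k$ is perfect, then $\psi^{\ab}_{L/K}=\psi^{\AS}_{L/K}$ for every $L$. If $K$ has characteristic $0$ and $k$ is imperfect, then there is an $L$ such that $\psi^{\ab}_{L/K}$ is not convex.
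\end{theorem}

Thus either of the two hypotheses of \cite{leal2} can be dropped, but for no $K$ can both fail. When both fail, we still compute $\psi^{\ab}_{L/K}(t)$ for small $t$ and for large $t$ (Theorems \ref{thm:equal} and \ref{thm:large}); we do not determine it in between.

We also find all the sequences $(\delta_j)$ that occur over a given $K$ (Theorem \ref{thm:realize}). When $k$ is perfect, we prove that $\sw\chi_L=\psi^{\ab}_{L/K}(\sw\chi)$ for all characters $\chi$ whose conductor avoids at most $n$ values (Corollary \ref{cor:swan}). This sharpens the main results of \cite{leal1}.

The $\delta_j$ are modelled on the indices of inseparability of Fried \cite{fried} and Heiermann \cite{heiermann}, which determine the classical $\psi$-function of a finite totally ramified extension. The idea of studying ramification by deforming a prime element and a $p$-basis, up to an error divisible by $p$, comes from Abbes and Saito \cite{as2} and Xiao \cite{xiao}; Proposition \ref{prop:criterion} is a variant of Xiao's comparison between Abbes-Saito spaces and thickening spaces. The scarcity of deeply ramified cyclic extensions in characteristic $0$, which underlies Theorem \ref{thm:large}, goes back to Miki \cite{miki} and Kurihara \cite{kurihara}. We do not use the results of \cite{leal2}.

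\begin{notation}
All complete discrete valuation fields $F$ have residue characteristic $p>0$. We write $\OO_F$, $\m_F$, $\pi_F$, $v_F$ and $G_F$ for the valuation ring, its maximal ideal, a prime element, the normalized valuation and the absolute Galois group. We put $e_F=v_F(p)$, which is $\infty$ in characteristic $p$, and we agree that $0\cdot\infty=0$. The residue fields of $K$ and $L$ are $k$ and $l$.

Fields are taken inside a complete algebraically closed valued field $\Omega\supset L$ of rank one, to which $v_F$ is extended. A \emph{corner} of a piecewise linear function is a point where its slope changes.
\end{notation}

\section{Definitions and previous results}

Let $E/F$ be a finite separable extension with ramification index $\epsilon$. Choose generators $z=(z_0,\dots,z_m)$ of the $\OO_F$-algebra $\OO_E$ with $z_0=\pi_E$. Let $I\subset\OO_F[x_0,\dots,x_m]$ be the ideal of relations, and choose $g\in\OO_F[x_0,\dots,x_m]$ with $g(z)=\pi_E^\epsilon/\pi_F$. For rational $r>0$, let $Y^r_{E/F}$ be the affinoid subdomain of the closed unit polydisc defined by
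\begin{equation}\label{eq:Y}
v_F(f(x))\geq r\quad(f\in I),\qquad v_F\bigl(x_0^\epsilon/\pi_F-g(x)\bigr)\geq r .
\end{equation}
We write $G_F^r$ for the \emph{logarithmic} ramification groups of \cite{as1}. They are closed normal subgroups of $G_F$, and $G_F^{t+}$ is the closure of $\bigcup_{r>t}G_F^r$.

\begin{theorem}[{\cite[3.11--3.16]{as1}}]\label{thm:as}
\leavevmode
\begin{enumerate}[(i)]
\item Two conjugates of $z$ lie in the same geometric connected component of $Y^r_{E/F}$ if and only if they lie in the same $G_F^r$-orbit.
\item There is a rational number $c(E/F)\geq0$ such that $G_F^r$ fixes $E$ if and only if $r>c(E/F)$.
\item If $F'/F$ is finite and tame, then $G_{F'}^{e(F'/F)r}=G_F^r$.
\end{enumerate}
\end{theorem}

The \emph{conductor} $c(E/F)$ does not change when $E$ is replaced by its Galois closure. The groups $G_F^r$ do not change when $F$ is replaced by the completion of an unramified algebraic extension.

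\begin{theorem}[{\cite[Theorem 1.3]{ks}}]\label{thm:ks}
If $\chi\in H^1(F,\Q/\Z)$ cuts out the cyclic extension $E/F$, then the Swan conductor $\sw\chi$ of Kato \cite{kato} equals $c(E/F)$.
\end{theorem}

Following \cite[\S5]{leal1}, let $\psi^{\AS}_{L/K}(t)$ be the infimum of the $s\geq0$ such that $G_L^{s+}$ maps into $G_K^{t+}$. Equivalently,
\begin{equation}\label{eq:AS}
\psi^{\AS}_{L/K}(t)=\sup\{c(EL/L): E/K\text{ finite separable},\ c(E/K)\leq t\}.
\end{equation}

We define $\psi^{\ab}_{L/K}$ as in \cite{leal1,leal2}, with ``separably closed'' in place of ``algebraically closed''. Suppose first that $k$ is separably closed. For $0\leq t\in\Z_{(p)}$, it is the infimum of the $0\leq s\in\Z_{(p)}$ such that
\[
\sw\chi\leq e(K'/K)t\ \Longrightarrow\ \sw\chi_{LK'}\leq e(LK'/L)s
\]
for all characters $\chi$ of all finite tame $K'/K$ for which both bounds are integers. It is extended to real $t$ by taking suprema from the left. For general $k$, one first replaces $L/K$ by $\widehat{LK_{ur}}/\widehat{K_{ur}}$. This replacement does not affect $\psi^{\AS}_{L/K}$.

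Call $E/K$ \emph{admissible} if $E$ is cyclic over a finite tame extension of $K$. The two bounds above become integers after enlarging $K'$. Hence, for separably closed $k$, Theorems \ref{thm:as}(iii) and \ref{thm:ks} give
\begin{equation}\label{eq:ab}
\psi^{\ab}_{L/K}(t)=\sup\{c(EL/L): E/K\text{ admissible},\ c(E/K)\leq t\}.
\end{equation}
So both functions are non-decreasing, and $\psi^{\ab}_{L/K}\leq\psi^{\AS}_{L/K}$.

For perfect $k$ and separable $L/K$, let $\delta_\tor(L/K)$ be the length of the torsion part of $\hat\Omega^1_{\OO_L/\OO_K}(\log)$. By \cite[Theorem 5.4]{leal1},
\begin{equation}\label{eq:leal}
\psi^{\ab}_{L/K}(t)=et-\delta_\tor(L/K)\qquad\text{for large }t.
\end{equation}
We use this only to identify $\delta_0$ with $\delta_\tor(L/K)$.

\section{Fundamental properties}

In this section $L/K$ is arbitrary. We describe $G_F^r$ by families of approximate embeddings of $F$ that stay within distance $r$ of the inclusion. Taylor's formula tells us how this distance changes under restriction from $L$ to $K$, which gives an upper bound for $\psi^{\AS}_{L/K}$. Eisenstein polynomials then show that the bound is attained.

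\subsection{Deformations}

For each $F$, fix a Cohen ring $C_F$ of the residue field, lifts $B_\lambda\in C_F$ of a $p$-basis, and a surjection
\[
\rho:A_F=C_F[[X_F]]\to\OO_F,\qquad X_F\mapsto\pi_F,
\]
inducing the identity on residue fields. We use the standard fact that $C_F/p^i$ is formally \'etale over the polynomial ring $(\Z/p^i\Z)[B_\lambda]$ (see \cite[\S\S26, 28, 29]{matsumura}), in the following form.
\begin{enumerate}
\item[(C)] Let $S$ be a ring that is complete and separated for ideals $S_1\supset S_2\supset\cdots$, with $p\in S_1$ and each $S_1/S_i$ nilpotent. Let $J\subset S_1$ be a closed ideal. A homomorphism $C_F\to S/J$ has exactly one lift to $S$ for each choice of lifts of the images of the $B_\lambda$.
\end{enumerate}
We add an index $0$, put $B_0=X_F$, and call all the $B_\lambda$ the \emph{coordinates} of $A_F$.

Put $M_F=\{uX_F^i:u\in A_F^\times,\ i\geq0\}$. If $F$ has characteristic $0$, choose $\tilde p\in M_F$ with $\rho(\tilde p)=p$; otherwise put $\tilde p=0$. For any such choice, $\xi_F=p-\tilde p$ generates $\ker\rho$, since $A_F/(\xi_F)$ is a discrete valuation ring. Two elements of $M_F$ with the same image under $\rho$ differ by a factor in $1+\xi_FA_F$.

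A \emph{lift} of an extension $E/F$ is a local homomorphism $\omega:A_F\to A_E$ with $\rho\omega=\rho$ and $\omega(M_F)\subset M_E$. Lifts exist by (C), and $\omega(\xi_F)$ generates $\xi_EA_E$. If $E/F$ is finite, then $A_E$ is free of rank $[E:F]$ over $A_F$, because this holds modulo $\xi_F$.

Let $R$ be a reduced affinoid $\Omega$-algebra. Extend $v_F$ to $R$ by the supremum norm, and put $R_r=\{f\in R:v_F(f)\geq r\}$ and $R^\circ=R_0$.

\begin{definition}
A \emph{deformation} of $F$ over $R$ is a ring homomorphism $\theta:A_F\to R^\circ$ with $v_F(\theta(X_F))>0$. Its specialization at a point $P$ of $\operatorname{Sp}R$ is denoted by $\theta_P$. For $r>0$ we write $\theta\sim_r\theta'$ if
\[
\theta(a)\in\theta'(a)(1+R_r)\qquad\text{for all }a\in M_F.
\]
\end{definition}

Deformations are automatically continuous, and $\rho$ is a constant deformation. The relation $\theta\sim_r\theta'$ holds if and only if $\theta\equiv\theta'$ modulo $R_r$ and the displayed condition holds for $a=X_F$. For a deformation $\theta$ of $E\supset F$ we write $\theta|_F=\theta\omega$. The next lemma shows that the choice of $\omega$ will not matter.

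\begin{lemma}\label{lem:xi}
Let $\theta$ be a deformation of $E$, and let $\theta'$ be a deformation of $F$ with $\theta'(\xi_F)=0$. If $\theta\omega\sim_r\theta'$ for one lift $\omega$, then this holds for every lift, and $v_F(\theta(\xi_E))\geq r+e_F$.
\end{lemma}
\begin{proof}
Since $\theta'(\tilde p)=p$, we have $\theta\omega(\xi_F)=p-\theta\omega(\tilde p)\in pR_r$. If $\omega'$ is another lift and $a\in M_F$, then $\omega'(a)\in\omega(a)(1+\xi_EA_E)$.
\end{proof}

\begin{lemma}\label{lem:toY}
Let $E/F$ be finite and separable. Let $\iota:F\to R$ be a ring homomorphism with $v_F(\iota(b)/b-1)>0$ for all $b\in F^\times$, and let $\theta$ be a deformation of $E$ with $\theta|_F\sim_r\iota\rho$. Lift $z$ to a tuple $\tilde z$ in $A_E$ with $\tilde z_0=X_E$. Then $x=\theta(\tilde z)$ satisfies \eqref{eq:Y}, the coefficients being mapped to $R$ by $\iota$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:xi}, $\theta$ induces a homomorphism $\OO_E\to R^\circ/R_r$ that extends $\iota$ and sends $z$ to $x$. So $f(x)\in R_r$ for $f\in I$. Write $\omega(X_F)=uX_E^\epsilon$. Then $\rho(u)g(z)=1$, so $\theta(u)g(x)\equiv1$ and
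\begin{equation}\label{eq:log}
\theta(u)\left(\frac{x_0^\epsilon}{\iota(\pi_F)}-g(x)\right)\equiv\frac{\theta\omega(X_F)}{\iota(\pi_F)}-1 \pmod{R_r}.
\end{equation}
This gives the remaining inequality.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $E/F$ be finite Galois and let $r>0$ be rational. An element $\sigma\in\Gal(E/F)$ is in the image of $G_F^r$ if and only if there are a reduced affinoid algebra $R$ with connected spectrum, points $P,P'$, and a deformation $\theta$ of $E$ over $R$ such that
\[
\theta|_F\sim_r\rho,\qquad\theta_P=\rho,\qquad\theta_{P'}=\sigma\rho .
\]
\end{proposition}
\begin{proof}
Given $\theta$, Lemma \ref{lem:toY} yields a morphism over $\Omega$ from $\operatorname{Sp}R$ to $Y^r_{E/F}$ that sends $P$ to $z$ and $P'$ to $\sigma z$. By Theorem \ref{thm:as}(i), $\sigma$ is in the image of $G_F^r$.

Conversely, let $\operatorname{Sp}R$ be the connected component of $Y^r_{E/F}$ over $\Omega$ containing $P=z$ and $P'=\sigma z$. The ideal
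\[
J=\{f\in R_r:f(P)=f(P')=0\}
\]
is closed in $R^\circ$, and $z\mapsto x$ defines an $\OO_F$-algebra homomorphism $\OO_E\to R^\circ/J$. By (C), the composite $A_E\to R^\circ/J$ lifts to a deformation $\theta$ with $\theta(X_E)=x_0$. By construction $\theta_P=\rho$, $\theta_{P'}=\sigma\rho$, and $\theta\omega\equiv\rho$ modulo $R_r$. The congruence \eqref{eq:log} holds as before, with $\iota$ the inclusion. Its left side lies in $R_r$, so $\theta\omega\sim_r\rho$.
\end{proof}

\subsection{\texorpdfstring{The indices $\delta_j$}{The indices}}

Take one variable $Z_\lambda$ for each coordinate of $A_L$. By (C), there is a unique homomorphism
\[
\tau:A_L\to\varprojlim_i A_L[Z]/(p,X_L,Z)^i,\qquad\tau(a)=\sum_\alpha D_\alpha(a)Z^\alpha,
\]
with constant term the identity and with $\tau(B_\lambda)=B_\lambda(1+Z_\lambda)$. Here $\alpha$ runs over the finitely supported multi-indices. If $Z^\alpha=Z_\lambda^i$, we write $D_{\lambda,i}$ for $D_\alpha$. The operator $D_{0,i}$ is $C_L$-linear and multiplies $X_L^m$ by $\binom mi$. For $a\in M_L$ we have $D_\alpha a/a\in A_L$.

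The uniqueness in (C) also gives
\[
\sum_{\alpha,\beta}D_\alpha D_\beta(a)Z^\alpha W^\beta=\sum_\gamma D_\gamma(a)(Z+W+ZW)^\gamma .
\]
Hence the $D_\alpha$ commute, and for $\alpha,\beta\neq0$
\begin{equation}\label{eq:comp}
D_\alpha D_\beta\in\binom{\alpha+\beta}{\alpha}D_{\alpha+\beta}+\sum_{0<|\gamma|<|\alpha+\beta|}\Z D_\gamma .
\end{equation}

\begin{definition}\label{def:delta}
Put $w=v_L\circ\rho$ and $M_{L/K}=\{a\in M_L:\rho(a)\in K\}$. Define
\[
d_m=\inf\{w(D_\alpha a/a):a\in M_{L/K},\ 0<|\alpha|\leq m\},\qquad\delta_j=\delta_j(L/K)=d_{p^j}.
\]
\end{definition}

The choices of $\rho$ and of the coordinates are fixed here. The results below hold for any choice.

\begin{proposition}\label{prop:delta}
We have $d_m=\delta_j$ for $p^j\leq m<p^{j+1}$. Moreover:
\begin{enumerate}[(i)]
\item $\delta_n=0$;
\item $\delta_j\leq\delta_{j-1}\leq\delta_j+ee_K$ for $1\leq j\leq n$;
\item if $\delta_j<\delta_{j-1}$, then $p^j\mid\delta_j$.
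\end{enumerate}
\end{proposition}
\begin{proof}
Let $\alpha\neq0$. Since $D_\alpha\xi_L=-D_\alpha\tilde p$, we have $w(D_\alpha\xi_L)\geq e_L+d_{|\alpha|}$. Any $b\in A_L$ can be written as $b'+h\xi_L$ with $b'\in M_L\cup\{0\}$. By the Leibniz rule,
\begin{equation}\label{eq:err}
w(D_\alpha b-D_\alpha b')\geq e_L+d_{|\alpha|},\qquad w(D_\alpha b')\geq w(b).
\end{equation}
For $a\in M_{L/K}$ and $\beta\neq0$, apply this to $b=D_\beta a/a$ and expand $D_\alpha(ab)$. We get
\begin{equation}\label{eq:DD}
w(D_\alpha D_\beta a/a)\geq\min\{d_{|\beta|},\,e_L+d_{|\alpha|}\}.
\end{equation}
Together with \eqref{eq:comp}, this shows that for $\gamma=\alpha+\beta$ with $\alpha,\beta\neq0$,
\begin{equation}\label{eq:binom}
v_L\left(\binom\gamma\alpha\right)+w(D_\gamma a/a)\geq d_{|\gamma|-1}.
\end{equation}
By Lucas' theorem, we can choose $\alpha$ so that the binomial coefficient is prime to $p$, unless $Z^\gamma$ has the form $Z_\lambda^{p^j}$. Hence $d_m=d_{m-1}$ when $m$ is not a power of $p$, which is the first assertion. If $Z^\gamma=Z_\lambda^{p^j}$ with $j\geq1$, we use $v_L\bigl(\binom{p^j}{p^{j-1}}\bigr)=e_L$ instead, and (ii) follows. For (i), take $a\in M_{L/K}$ with $w(a)=e$. Then $D_{0,p^n}a/a\equiv\binom e{p^n}$ modulo $X_L$, and this is a unit.

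For (iii), choose $a\in M_{L/K}$ and $\gamma$ with $|\gamma|=p^j$ such that $b=D_\gamma a/a$ has $w(b)=\delta_j$. Suppose that $p^i$ exactly divides $\delta_j$, with $i<j$, and put $D=D_{0,p^i}$. Since $\binom{\delta_j}{p^i}$ is prime to $p$, we have $w(Db')=\delta_j$, so $w(Db)=\delta_j$ by \eqref{eq:err}. The other terms in the Leibniz expansion of $D(ab)/a$ have $w\geq\delta_i>\delta_j$. Thus $w(DD_\gamma a/a)=\delta_j$. But $DD_\gamma=D_\gamma D$, and \eqref{eq:DD} gives
\[
w(D_\gamma Da/a)\geq\min\{\delta_i,\,e_L+\delta_j\}>\delta_j,
\]
a contradiction.
\end{proof}

\subsection{\texorpdfstring{The formula for $\psi^{\AS}_{L/K}$}{The formula}}

Define mutually inverse increasing bijections of $[0,\infty)$ by
\[
\varphi(s)=\min_{m\geq1}\frac{d_m+ms}{e}=\min_{0\leq j\leq n}\frac{\delta_j+p^js}{e},\qquad
\psi(t)=\max_{0\leq j\leq n}\frac{et-\delta_j}{p^j}.
\]

\begin{lemma}\label{lem:taylor}
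Let $\theta$ be a deformation of $L$ with $\theta\sim_s\rho$. Then $v_K(\theta(a)/\rho(a)-1)\geq\varphi(s)$ for all $a\in M_{L/K}$. In particular, $\theta|_K\sim_{\varphi(s)}\rho$.
\end{lemma}
\begin{proof}
Put $\eta_\lambda=\theta(B_\lambda)/\rho(B_\lambda)-1$, so that $v_L(\eta_\lambda)\geq s$. By the uniqueness in (C),
\begin{equation}\label{eq:taylor}
\theta(a)=\sum_\alpha\rho(D_\alpha a)\eta^\alpha\qquad(a\in A_L).
\end{equation}
For $a\in M_{L/K}$, divide by $\rho(a)$. The terms of degree $m\geq1$ then have $v_L\geq d_m+ms$.
\end{proof}

\begin{proposition}\label{prop:upper}
For every finite separable $E/K$ we have $c(EL/L)\leq\psi(c(E/K))$.
\end{proposition}
\begin{proof}
We may assume that $E/K$ is Galois. Let $s>\psi(c(E/K))$ be rational, let $\sigma\in G_L^s$, and let $\theta$ be a deformation of $EL$ as in Proposition \ref{prop:criterion}. Lemma \ref{lem:taylor} gives $(\theta|_L)|_K\sim_{\varphi(s)}\rho$, so $(\theta|_E)|_K\sim_{\varphi(s)}\rho$ by Lemma \ref{lem:xi}. By Proposition \ref{prop:criterion}, $\sigma|_E$ is in the image of $G_K^{\varphi(s)}$, and this image is trivial. So $G_L^s$ fixes $EL$.
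\end{proof}

We turn to the opposite inequality. Let $\mathcal I\subset(0,\infty)$ be a maximal open interval on which $\psi$ is linear, and let $e/q$ be the slope there.

\begin{definition}
A prime element $\varpi$ of $K$ is \emph{adapted} to $\mathcal I$ if it has a lift $a\in M_L$ with the following property. For each rational $t\in\mathcal I$ there is a deformation $\theta\sim_{\psi(t)}\rho$ of $L$ over $\Omega\langle T\rangle$, equal to $\rho$ at $T=0$, such that
\begin{equation}\label{eq:adapted}
\theta(a)/\varpi=1+bT^q+h,\qquad b\in\Omega,\quad v_K(b)=t<v_K(h).
\end{equation}
\end{definition}

If $\varpi$ is adapted, then so is $-\varpi$.

\begin{lemma}\label{lem:adapted}
Some prime element of $K$ is adapted to $\mathcal I$. If $k$ is perfect, then all are.
\end{lemma}
\begin{proof}
For $t\in\mathcal I$ and $s=\psi(t)$, the minimum $et$ of $d_m+ms$ is attained only at $m=q$. In particular $d_q<d_{q-1}$, where $d_0=\infty$. The map
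\[
M_{L/K}\to\bigl(\OO_L[Z]/((\pi_L^{d_q+1})+(Z)^{q+1})\bigr)^\times,\qquad a\mapsto\sum_\alpha\rho(D_\alpha a/a)Z^\alpha,
\]
is multiplicative and not identically $1$. The lifts of prime elements of $K$ generate the group of fractions of $M_{L/K}$. So there are a lift $a$ of a prime element $\varpi$ and an index $\gamma$ with $|\gamma|=q$ such that $w(D_\gamma a/a)=d_q$. By \eqref{eq:binom}, $Z^\gamma=Z_\lambda^q$ for some $\lambda$. For rational $t$, choose $\eta\in\Omega$ with $v_L(\eta)=s$. Then
\[
\theta=\sum_{i\geq0}(\eta T)^i\,\rho D_{\lambda,i}
\]
has the required properties.

Suppose that $k$ is perfect. Any other prime element has a lift $a\,\omega(u)$ with $u\in A_K^\times$. By (C), $\theta\omega=\rho$ on $C_K$, and by Lemma \ref{lem:taylor}, $v_K(\theta\omega(X_K)-\pi_K)\geq t+1$. Hence $v_K(\theta\omega(u)/\rho(u)-1)\geq t+1$, and \eqref{eq:adapted} holds for $a\,\omega(u)$ too.
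\end{proof}

We recall the conductor of an Eisenstein extension. Let $f\in\OO_K[x]$ be a separable Eisenstein polynomial of degree $m\geq2$, and let $y$ be a root. Write $f(y(1+U))=y^m\prod_{i=1}^m(U-u_i)$ with $u_1=0$, and put
\[
\mu=\max_{i\geq2}v_K(u_i),\qquad\Phi(\nu)=\sum_{i=1}^m\min\{\nu,v_K(u_i)\}.
\]
For the generator $y$, the space $Y^r_{K(y)/K}$ is given by $v_K(f(x))\geq r+1$. It is the union of the discs $v_K(U-u_i)\geq\Phi^{-1}(r)$. Therefore
\begin{equation}\label{eq:eis}
c(K(y)/K)=\Phi(\mu).
\end{equation}

\begin{proposition}\label{prop:lower}
Let $E=K(y)$ be as above. If $t=c(E/K)$ lies in $\mathcal I$ and $\varpi=f(0)$ is adapted to $\mathcal I$, then $c(EL/L)=\psi(t)$.
\end{proposition}
\begin{proof}
Let $F$ be the Galois closure of $EL/L$. By Proposition \ref{prop:upper}, it is enough to rule out $c(F/L)<\psi(t)$. Assume this inequality. Put $R=\Omega\langle T\rangle$, and take $a$ and $\theta$ as in \eqref{eq:adapted}.

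We first extend $\theta$ to $F$. The algebra $A_F\otimes_{A_L,\theta}R$ is finite and free over $R$. Its fibre at $T=0$ is $F\otimes_L\Omega$, which is reduced and has the points $\sigma\rho$ for $\sigma\in\Gal(F/L)$. Let $R'$ be the connected factor containing the point $\rho$. The image of $A_F$ in $R'_{\mathrm{red}}$ is integral over $R^\circ$, and $\omega(X_L)$ is a unit times a power of $X_F$. So $A_F\to R'_{\mathrm{red}}$ is a deformation extending $\theta$. By Proposition \ref{prop:criterion} and our assumption, $R'$ has no other point above $T=0$. Thus $R'$ is projective of rank one over $R$, so $R'=R$. We obtain a deformation $\theta'$ of $F$ over $R$ that extends $\theta$ and equals $\rho$ at $T=0$.

Lift $y$ to $\tilde y\in M_F$. Since $\theta(X_L)$ is a unit of $R$, so is $\theta'(\tilde y)$. Hence
\[
\theta'(\tilde y)=y(1+U)\qquad\text{with }U\in R,\quad U(0)=0,\quad v_K(U)>0.
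\]
Write $f=x^m+\sum_{i<m}f_ix^i$, and lift $f_i$ to $a_i\in M_L\cup\{0\}$, with $a_0=a$. Each $\omega(a_i)$ is divisible by $\tilde y^m$, so
\[
\tilde y^m+\sum_{i<m}\omega(a_i)\tilde y^i\in\tilde y^m\xi_FA_F .
\]
Apply $\theta'$. By Lemmas \ref{lem:xi} and \ref{lem:taylor}, the result has $v_K\geq1+t+e_K$, and $v_K\bigl((\theta(a_i)-f_i)y^i\bigr)>1+t$ for $i>0$. It follows that
\begin{equation}\label{eq:mono}
y^m\prod_{i=1}^m(U-u_i)=-\varpi bT^q+h',\qquad v_K(h')>1+t=v_K(\varpi b).
\end{equation}
The Gauss norm is multiplicative, and $v_K(U-u_i)=\min\{v_K(U),v_K(u_i)\}$ because $U(0)=0$. So $\Phi(v_K(U))=t$, and $v_K(U)=\mu$ by \eqref{eq:eis}. Choose $i$ with $v_K(u_i)=\mu$. The reduction of $U/u_i-1$ is a non-constant polynomial in $T$ with non-zero constant term. By \eqref{eq:mono} it divides $T^q$, which is absurd.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $\varpi$ be a prime element of $K$. The conductors of the separable Eisenstein polynomials with constant term $\varpi$ are dense in $[0,\infty)$.
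\end{lemma}
\begin{proof}
Let $Q=p^N$ and $f=x^Q+\varpi^ax^i+\varpi$, where $1\leq a\leq N$, $0<i<Q$ and $p\nmid i$. Then
\[
y^{-Q}f(y(1+U))=(1+U)^Q-1+b\bigl((1+U)^i-1\bigr),
\]
where $b=\varpi^ay^{i-Q}$ has valuation $r=a-1+i/Q<N$. The coefficient of $U$ also has valuation $r$, so $f$ is separable. Put
\[
h(\nu)=\min_{2\leq m\leq Q}\left(v_K\left(\binom Qm\right)+(m-1)\nu\right).
\]
This function is continuous, vanishes at $0$, and has slopes at least $1$. For $v_K(U)=\nu>0$, the linear term strictly dominates all the others exactly when $h(\nu)>r$. Hence $\mu=h^{-1}(r)$, and the conductor is $\Phi(\mu)=r+h^{-1}(r)$.

The map $r\mapsto r+h^{-1}(r)$ is $2$-Lipschitz, and the image of $[0,N]$ contains $[0,N]$. Every point of $[0,N]$ is within $2/Q$ of one of our values of $r$. So every point of $[0,N]$ is within $4/Q$ of a conductor. Now let $N\to\infty$.
\end{proof}

\begin{theorem}\label{thm:main}
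For every extension $L/K$ and every $t\geq0$,
\[
\psi^{\AS}_{L/K}(t)=\max_{0\leq j\leq n}\frac{et-\delta_j}{p^j}.
\]
This function is continuous, strictly increasing, convex and piecewise linear, with at most $n$ corners. Each linear piece has the form $at-b$ with $a,b\in\Z$ and $a\mid e$. In particular, it preserves $\Z_{\geq0}$ and $\Q_{\geq0}$.
\end{theorem}
\begin{proof}
By \eqref{eq:AS} and Proposition \ref{prop:upper}, $\psi^{\AS}_{L/K}\leq\psi$. By Lemma \ref{lem:adapted}, Proposition \ref{prop:lower} and Lemma \ref{lem:dense}, equality holds on a dense subset of each $\mathcal I$. Since $\psi^{\AS}_{L/K}$ is non-negative and non-decreasing and $\psi$ is continuous, equality holds everywhere.

An index $j\geq1$ can attain the minimum defining $\varphi(s)$, for $s>0$, only if $\delta_j<\delta_{j-1}$. So the integrality follows from Proposition \ref{prop:delta}(iii).
\end{proof}

\begin{corollary}\label{cor:exact}
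Assume that $k$ is perfect, and let $E/K$ be finite and separable. If $c(E/K)$ is not a corner of $\psi^{\AS}_{L/K}$, then $c(EL/L)=\psi^{\AS}_{L/K}(c(E/K))$.
\end{corollary}
\begin{proof}
We may assume that $k$ is algebraically closed and, by Proposition \ref{prop:upper}, that $c(E/K)>0$. Then $E$ is given by an Eisenstein polynomial, and Lemma \ref{lem:adapted} and Proposition \ref{prop:lower} apply.
\end{proof}

\section{\texorpdfstring{Comparison of $\psi^{\ab}_{L/K}$ and $\psi^{\AS}_{L/K}$}{Comparison of the two functions}}

\subsection{Cases of equality}

If $k$ is algebraically closed, Serre's class field theory \cite{serre61} identifies the $m$-th graded piece of the upper ramification filtration of $G_K^{\ab}$ with $\pi_1(\mathbb G_a)\neq0$, for every integer $m\geq1$. Applying this to the tame extensions of $K$, we get:
\begin{enumerate}
\item[(S)] If $k$ is algebraically closed, every positive $t\in\Z_{(p)}$ is the conductor of an admissible extension of $K$.
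\end{enumerate}

\begin{theorem}\label{thm:equal}
We have $\psi^{\ab}_{L/K}(t)=\psi^{\AS}_{L/K}(t)$ for $0\leq t\leq pe_K/(p-1)$. If $K$ has characteristic $p$, or if $k$ is perfect, then equality holds for all $t\geq0$.
\end{theorem}
\begin{proof}
We may assume that $k$ is separably closed. As in the proof of Theorem \ref{thm:main}, it is enough to find, for a dense set of $t$, an admissible $E$ with $c(E/K)=t$ and $c(EL/L)=\psi^{\AS}_{L/K}(t)$. For perfect $k$, this follows from (S) and Corollary \ref{cor:exact}.

In general, let $t\in\Z_{(p)}^\times$ satisfy $0<t<pe_K/(p-1)$, and assume that $t$ is not a corner. In characteristic $p$ the upper bound is $\infty$. By Theorem \ref{thm:as}(iii), replacing $L/K$ by $LK'/K'$ with $K'/K$ tame only rescales the conductors and the function $\psi^{\AS}$. So we may assume that $t$ is an integer prime to $p$.

Let $\varpi$ be adapted to the interval containing $t$, and let $E=K(z)$ with $z^p-z=\varpi^{-t}$. Since $v_K(z)=-t/p$, this extension is totally ramified of degree $p$. The conjugates of $z$ are the elements $z+W$ with
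\[
W^p-W+\sum_{0<i<p}\binom piz^{p-i}W^i=0 .
\]
The coefficients in the sum have valuation at least $e_K-(p-1)t/p>0$. By Hensel's lemma, $E/K$ is cyclic and the non-zero roots $W$ are units.

Choose integers $a,b$ with $pb-at=1$. The prime element $y=z^a\varpi^b$ of $E$ has norm $\pm\varpi$. Since $p\nmid a$, the non-zero numbers $u_i=(1+W/z)^a-1$ have valuation $t/p$. So $c(E/K)=t$ by \eqref{eq:eis}, and Proposition \ref{prop:lower} completes the proof.
\end{proof}

\begin{corollary}\label{cor:swan}
Assume that $k$ is perfect, and let $\chi\in H^1(K,\Q/\Z)$. Then $\sw\chi_L=\psi^{\ab}_{L/K}(\sw\chi)$ unless $\sw\chi$ is a corner. If $L/K$ is separable, then $\delta_0=\delta_\tor(L/K)$, and $\sw\chi_L=e\sw\chi-\delta_0$ as soon as
\[
\sw\chi>\frac{\delta_0}{e}+\frac1{p-1}\min\left\{\frac{\delta_0}{e},\,e_K\right\}.
\]
\end{corollary}
\begin{proof}
The first assertion follows from Theorem \ref{thm:ks}, Corollary \ref{cor:exact} and Theorem \ref{thm:equal}. Comparison with \eqref{eq:leal} gives $\delta_0=\delta_\tor(L/K)$. By Proposition \ref{prop:delta}, $\delta_0-\delta_j\leq j\min\{\delta_0,e_L\}$. Since $p^j-1\geq j(p-1)$, we have $e\varphi(s)=\delta_0+s$ for $s\geq\min\{\delta_0,e_L\}/(p-1)$.
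\end{proof}

\subsection{Characteristic zero}

In this subsection $K$ has characteristic $0$ and $\pi=\pi_K$. For $F$ of characteristic $0$, put
\[
\delta(F)=\delta_0(F/\Q_p)=\delta_\tor(F/\Q_p).
\]
Then $\psi^{\AS}_{F/\Q_p}(t)=e_Ft-\delta(F)$ for large $t$, so $\delta(F)$ is invariant under completed unramified extensions. Every element of $M_{F/\Q_p}$ has the form $u\tilde p^{\,i}(1+h\xi_F)$ with $u\in\Z_p^\times$. Taking logarithmic derivatives, we see that $\delta(F)$ is attained at $\tilde p$. Hence
\begin{equation}\label{eq:ell}
\min_\lambda v_F\bigl(\rho(D_{\lambda,1}\xi_F)\bigr)=e_F+\delta(F).
\end{equation}

Put $\ell=e_K+\delta(K)$. Take a variable $T_\lambda$ for each coordinate of $A_K$, and let angle brackets denote completed polynomial rings. Consider the homomorphism
\[
\tilde\Theta:A_K\to\OO_K\langle T_\lambda\rangle,\qquad a\mapsto\sum_\alpha\rho(D_\alpha a)(\pi^{\ell+1}T)^\alpha .
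\]
By \eqref{eq:ell}, $\pi^{-2\ell-1}\tilde\Theta(\xi_K)$ is integral, has no constant term, and reduces modulo $\pi$ to a non-zero linear form. Let $T_{\lambda_0}$ be a variable occurring in this form. From now on $T$ denotes the remaining variables. By Hensel's lemma,
\begin{equation}\label{eq:weier}
\tilde\Theta(\xi_K)=\pi^{2\ell+1}\bigl(T_{\lambda_0}-H(T)\bigr)\cdot(\text{unit}),\qquad H\in\OO_K\langle T\rangle,\quad H(0)=0.
\end{equation}
Substituting $H$ for $T_{\lambda_0}$ gives a ring homomorphism $\Theta:K\to K\langle T\rangle$ with constant term the identity. We shall show that, on a fixed smaller polydisc, $\Theta$ extends to all admissible extensions. Let $\kappa$ be the cyclotomic character.

\begin{lemma}\label{lem:tate}
Assume that $k$ is separably closed. There is an integer $N_0\geq0$ with the following property. If $K'/K$ is finite and tame, $r\in\Z$, and $a$ is algebraic over $K$ with $\sigma a-\kappa(\sigma)a\in p^r\OO_\Omega$ for all $\sigma\in G_{K'}$, then $a\in p^{r-N_0}\OO_\Omega$.
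\end{lemma}
\begin{proof}
After replacing $K$ by an extension with the same prime element, and enlarging $\Omega$, we may assume that $k$ is algebraically closed. Let $G_K$ act on the completed algebraic closure $\mathbf C$ of $K$ by $\sigma*a=\kappa(\sigma)^{-1}\sigma a$. By Tate's theorem \cite[\S3.3, Theorem 2]{tate}, this module has vanishing continuous $H^0$ and $H^1$. So the coboundary map is a continuous bijection from $\mathbf C$ onto the Banach space of continuous cocycles. Its inverse is bounded by the open mapping theorem. This settles the case $K'=K$.

In general $K'=K(\pi')$ with $\pi'^m=\pi$ and $p\nmid m$. Let $g_1=1,g_2,\dots,g_m$ represent $G_K/G_{K'}$, and put
\[
a_i=\frac1m\sum_jg_j*(\pi'^ia)\qquad(0\leq i<m).
\]
Each $a_i$ satisfies the hypothesis over $K$, and $a=\sum_i\pi'^{-i}a_i$. So it suffices to increase the constant by $1$.
\end{proof}

\begin{lemma}\label{lem:extend}
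Assume that $k$ is separably closed. There is an integer $N_1\geq0$ such that, for every admissible $E/K$, the homomorphism $\Theta(p^{N_1}T)$ extends to a ring homomorphism $\Theta_E:E\to\Omega\langle T\rangle$ with constant term the inclusion. It satisfies $v_K(\Theta_E(b)/b-1)>0$ for $b\in E^\times$.
\end{lemma}
\begin{proof}
We begin with two remarks on a homomorphism $\Theta_F:F\to\Omega\langle T\rangle$ with constant term the inclusion. First, $\Theta_F(b)/b$ is a unit with constant term $1$, so $v_K(\Theta_F(b)/b-1)>0$. Second, let $y$ be a root of a separable polynomial $f$ over $F$, and suppose that $\Theta_F(f)$ has a root in $\Omega\langle T\rangle$ with constant term $y$. Then $\Theta_F$ extends to $F(y)$. Indeed, $\Omega\langle T\rangle$ is a domain, and the irreducible factor of $f$ that kills this root must vanish at $y$.

We may assume that $E$ is cyclic of degree $p^r$ over $K'=K(\pi^{1/m})$, with $p\nmid m$. Let $\zeta$ be a primitive $p^r$-th root of unity and put $F=K'(\zeta)$. Extend $\Theta$ to $\Theta_F:F\to F\langle T\rangle$ by
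\[
\pi^{1/m}\mapsto\pi^{1/m}(\Theta(\pi)/\pi)^{1/m},\qquad\zeta\mapsto\zeta.
\]
This map commutes with $G_{K'}$, and so does the homomorphism
\[
\mathcal L:F^\times\to p^2\OO_F\langle T\rangle,\qquad\mathcal L(b)=\log\bigl(\Theta_F(b)(p^2T)/b\bigr).
\]
By Kummer theory $EF=F(x^{1/p^r})$, where the class of $x$ comes from a character of $G_{K'}$. Hence $\sigma x\equiv x^{\kappa(\sigma)}$ modulo $(F^\times)^{p^r}$ for $\sigma\in G_{K'}$, and therefore $\sigma\mathcal L(x)\equiv\kappa(\sigma)\mathcal L(x)$ modulo $p^r$. By Lemma \ref{lem:tate}, all the coefficients of $\mathcal L(x)$ lie in $p^{r-N_0}\OO_F$. Its constant term is $0$. So
\[
x^{1/p^r}\exp\bigl(p^{-r}\mathcal L(x)(p^{N_0+2}T)\bigr)
\]
converges, and it is a $p^r$-th root of $\Theta_F(x)(p^{N_1}T)$ for $N_1=N_0+4$. Thus $\Theta_F(p^{N_1}T)$ extends to $EF$.
\end{proof}

The next theorem extends \eqref{eq:leal} to imperfect $k$.

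\begin{theorem}\label{thm:large}
For every extension $L/K$ of characteristic $0$ and all sufficiently large $t$,
\[
\psi^{\ab}_{L/K}(t)=et-\bigl(\delta(L)-e\,\delta(K)\bigr).
\]
\end{theorem}
\begin{proof}
We may assume that $k$ is separably closed. Then $K$ contains the completion $K_0$ of the maximal unramified extension of $\Q_p$. For large $u\in\Z_{(p)}$, take by (S) an admissible $E_0/K_0$ of conductor $u$. The extension $E_0K/K$ is admissible, and Corollary \ref{cor:exact} gives
\[
c(E_0K/K)=e_Ku-\delta(K),\qquad c(E_0L/L)=e_Lu-\delta(L).
\]
By density and monotonicity, this proves the inequality $\geq$.

For the other inequality, let $t$ be rational and put $s=e(t+\delta(K))-\delta(L)$. Assume that $t$ is so large that
\begin{itemize}
\item $\varphi(s)\geq\ell+1+N_1e_K$, and
\item the function $\varphi$ of the extension $L/\Q_p$ takes the value $(s+\delta(L))/e_L$ at $s$.
\end{itemize}
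By \eqref{eq:ab}, it is enough to show that every $\sigma\in G_L^s$ fixes every admissible $E$ with $c(E/K)<t$.

Apply Proposition \ref{prop:criterion} to $\sigma$ and the Galois closure of $EL/L$, and restrict to $E$. We get a deformation $\theta$ of $E$ over a connected $R$, with $\theta_P=\rho$ and $\theta_{P'}=\sigma\rho$. By Lemmas \ref{lem:taylor} and \ref{lem:xi}, applied to $L/K$ and to $L/\Q_p$,
\[
\theta|_K\sim_{\varphi(s)}\rho,\qquad v_K\bigl(\theta|_K(\xi_K)\bigr)\geq\frac{s+\delta(L)+e_L}{e}=t+\ell .
\]
For each coordinate of $A_K$, put
\[
y_\lambda=\pi^{-\ell-1}\bigl(\theta|_K(B_\lambda)/\rho(B_\lambda)-1\bigr)\in p^{N_1}R^\circ .
\]
These functions vanish at $P$ and at $P'$. By \eqref{eq:taylor} for the field $K$, the map $\theta|_K$ is obtained from $\tilde\Theta$ by substituting $y_\lambda$ for $T_\lambda$. Write $y=(y_\lambda)_{\lambda\neq\lambda_0}$. Then \eqref{eq:weier} gives
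\[
v_K\bigl(\pi^{\ell+1}(y_{\lambda_0}-H(y))\bigr)\geq t.
\]
Consequently the homomorphism $\iota=\Theta_E(p^{-N_1}y):E\to R$ satisfies $\theta|_K\sim_t\iota\rho$. It makes $R$ a Banach $E$-algebra, and it specializes to the inclusion at \emph{both} $P$ and $P'$.

By Lemma \ref{lem:toY}, $\iota$ and $\theta(\tilde z)$ define a continuous homomorphism
\[
\OO(Y^t_{E/K})\otimes_KE\to R .
\]
Its specializations at $P$ and $P'$ are the $E$-linear evaluations at $z$ and $\sigma z$. The geometric component of $Y^t_{E/K}$ containing $z$ is stable under $G_E$, so it is defined over $E$. The image of its idempotent in $R$ takes the value $1$ at $P$, and hence at $P'$. So $\sigma z$ lies in this component. Since $c(E/K)<t$, we conclude that $\sigma z=z$.
\end{proof}

\begin{theorem}\label{thm:counter}
If $K$ has characteristic $0$ and $k$ is imperfect, there is an extension $L/K$ with $e(L/K)=p$ such that $\psi^{\ab}_{L/K}$ is not convex.
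\end{theorem}
\begin{proof}
Let $c_\lambda\in k$ be the residue class of $\pi^{-\ell}\rho(D_{\lambda,1}\xi_K)$. Since $A_K$ has at least two coordinates, there is a non-zero finitely supported family $b_\lambda\in k$ with $\sum c_\lambda b_\lambda=0$. Let $l$ be the perfect closure of $k$, and put $A_L=W(l)[[Y]]$. By (C), there is a homomorphism $\omega:A_K\to A_L$ inducing $k\subset l$, with
\[
\omega(X_K)=Y^p(1+[b_0]Y),\qquad\omega(B_\lambda)=[\bar B_\lambda](1+[b_\lambda]Y)\quad(\lambda\neq0),
\]
where brackets denote Teichm\"uller lifts. Put $\xi_L=\omega(\xi_K)$. Then $\OO_L=A_L/(\xi_L)$ is a complete discrete valuation ring with prime element $Y$, and $e(L/K)=p$.

The operator $D=D_{0,1}$ of $A_L$ is $Y\,d/dY$. For every $\lambda$,
\[
D\omega(B_\lambda)/\omega(B_\lambda)\equiv[b_\lambda]Y\pmod{(p,Y^2)},
\]
and $Da/a\in(p,Y)$ for all $a\in M_{L/K}$. Since $e_L\geq2$, we get $\delta_0(L/K)=1$. By Theorems \ref{thm:main} and \ref{thm:equal},
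\[
\psi^{\ab}_{L/K}(t)=pt-1\qquad\text{for }\frac1{p-1}\leq t\leq\frac p{p-1}.
\]
On the other hand, the chain rule gives
\[
D\xi_L=\sum_\lambda\omega(D_{\lambda,1}\xi_K)\,\frac{D\omega(B_\lambda)}{\omega(B_\lambda)}.
\]
As $\sum c_\lambda b_\lambda=0$, we have $w(D\xi_L)\geq p\ell+2$. By \eqref{eq:ell}, $\delta(L)\geq p\,\delta(K)+2$. So Theorem \ref{thm:large} gives $\psi^{\ab}_{L/K}(t)\leq pt-2$ for large $t$. A convex function cannot go below a line with which it agrees on an interval.
\end{proof}

\section{\texorpdfstring{Computation of the indices $\delta_j$}{Computation of the indices}}

\subsection{Positive characteristic}

In characteristic $p$, the indices measure how close the elements of $K$ are to being $p$-power powers in $L$.

\begin{proposition}
If $K$ has characteristic $p$, then, with the convention $\sup\emptyset=0$,
\[
\delta_j(L/K)=\sup\bigl\{d\geq1:K^\times\subset(L^\times)^{p^{j+1}}(1+\m_L^d)\bigr\}.
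\]
\end{proposition}
\begin{proof}
The $D_\alpha$ act on $\OO_L=l[[\pi_L]]$ and preserve each $l\pi_L^i$. Put $q=p^{j+1}$. For non-zero $a\in\OO_K$, let $b\pi_L^i$ be the first term of $a$ that is not a $q$-th power, and put $d(a)=i-v_L(a)$. If there is no such term, put $d(a)=\infty$. The right side of the formula is $\inf_ad(a)$.

For $0<|\alpha|\leq p^j$, the operator $D_\alpha$ kills $q$-th powers, so $v_L(D_\alpha a/a)\geq d(a)$. It remains to find such an operator that does not kill $b\pi_L^i$. If $p^r$ exactly divides $i$ and $r\leq j$, take $D_{0,p^r}$. Otherwise $b=b_1^{p^r}$ with $r\leq j$ and $b_1\notin l^p$. Then $D_{\lambda,p^r}(b\pi_L^i)=(D_{\lambda,1}b_1)^{p^r}\pi_L^i$ is non-zero for some $\lambda\neq0$.
\end{proof}

\subsection{Extensions with prescribed indices}

Finally we show that Proposition \ref{prop:delta} lists all the constraints on the indices, in either characteristic. With Theorem \ref{thm:main}, this describes all the functions $\psi^{\AS}_{L/K}$ over a given field $K$.

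\begin{theorem}\label{thm:realize}
Let $K$ be given, let $e\geq1$, and let $p^n$ be the largest power of $p$ dividing $e$. Suppose that $\delta_0,\dots,\delta_n\in\Z_{\geq0}\cup\{\infty\}$ satisfy (i)--(iii) of Proposition \ref{prop:delta}. Then there is an extension $L/K$ with $e(L/K)=e$ and $\delta_j(L/K)=\delta_j$ for all $j$.
\end{theorem}
\begin{proof}
Put $\delta_{-1}=\infty$ and $J=\{j:\delta_j<\delta_{j-1}\}$. Let $k'$ be the perfect closure of $k$, and let $l$ be the rational function field over $k'$ in variables indexed by $J$. Let $A_L=C_L[[Y]]$, with coordinates $Y$ and lifts $U_j\in C_L$ of these variables. Define $\omega:A_K\to A_L$ by a homomorphism $C_K\to W(k')\subset C_L$ lifting $k\subset k'$, and by
\[
\omega(X_K)=a=Y^e\prod_{j\in J}(1+V_j),\qquad V_j=U_j^{p^j}Y^{\delta_j}.
\]
Then $\OO_L=A_L/(\omega(\xi_K))$ defines an extension with ramification index $e$.

Fix $0\leq i\leq n$, and let $\delta_i'$ be the minimum of $w(D_\alpha a/a)$ over $0<|\alpha|\leq p^i$. We first check that $\delta_i(L/K)=\delta_i'$. For an integer $d\leq\delta_i'$, consider the homomorphisms $\rho\tau$ and $\rho$ modulo $(\pi_L^d)+(Z)^{p^i+1}$. They agree on $W(k')$ and on $a$, hence on $\omega(A_K)$. Every element of $M_{L/K}$ has the form $\omega(u)\,a^r(1+h\,\omega(\xi_K))$ with $u\in A_K^\times$, and $\rho(\tau(b)/b)\equiv1$ for each of the three factors $b$. This proves the claim.

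By (iii), $V_j$ is the $p^j$-th power of a monomial in the coordinates. So, for $j\geq i$, the coefficients of $\tau(V_j)/V_j$ in degrees $1,\dots,p^i$ are integers divisible by $p^{j-i}$. Using (i) and (ii), we see that in these degrees the coefficients of $\tau(b)/b$ satisfy
\[
w\geq\begin{cases}
(n-i)e_L\geq\delta_i,& b=Y^e,\\
\delta_j+(j-i)e_L\geq\delta_i,& b=1+V_j,\ j>i,\\
\delta_j\geq\delta_i,& b=1+V_j,\ j\leq i.
\end{cases}
\]
Hence $\delta_i'\geq\delta_i$. If $\delta_i<\infty$, then $\delta_i=\delta_j$ for some $j\in J$ with $j\leq i$. For the index $\lambda$ of the coordinate $U_j$ we have $D_{\lambda,p^j}a/a=V_j/(1+V_j)$, so $\delta_i'\leq\delta_j=\delta_i$.
\end{proof}

\end{document}
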